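\documentclass[prd,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks[4]
\newcommand{\h}{\mathsf{h}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Precession-enhanced recoil and memory terms in the post-Newtonian modes of eccentric binary black holes and a corrected prescription for multi-mode hybrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hybrid waveforms for eccentric binary black holes join numerical relativity (NR) modes to post-Newtonian (PN) modes that are taken to be accurate to 3PN order. We show that for unequal masses these PN modes lack terms from 2PN order onward, in every inertial frame. We compute the terms through 3PN order, for all $(\ell,m)$ and without expanding in eccentricity. They arise because part of the radiated momentum rotates with the periastron. This displaces the binary by an amount two PN orders larger than for a circular orbit. We obtain the displacement in closed form to next-to-leading order. It changes the $(2,1)$, $(3,1)$ and $(3,3)$ modes at 2PN order and the dominant mode at 2.5PN order. We also find a missing 3PN term in the oscillatory memory, which survives for equal masses. The new amplitudes are small at moderate eccentricity. However, aligning PN and NR frames without them introduces a spurious boost, whose effect grows over an inspiral time to the same PN order as the leading odd-$m$ modes. We give a hybridization prescription that removes this error, and extend the results to aligned spins.
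\end{abstract}

\maketitle

\section{Introduction and summary}
\label{sec:intro}

Orbital eccentricity is one of the few observables that can tell a dynamically assembled binary black hole (BBH) from one formed in isolation. Measuring it calls for waveforms that cover inspiral, merger and ringdown in several spherical harmonic modes. Numerical relativity (NR) simulations are often too short for this, and are extended to low frequency with post-Newtonian (PN) theory. Chattaraj \emph{et al.}~\cite{Chattaraj} built 20 such eccentric hybrids, with seven modes each, from the 3PN amplitudes of Refs.~\cite{MAI,Boetzel,Ebersold}. They used them to assess quasi-circular templates, and also presented an eccentric inspiral-merger-ringdown model. The PN and NR frames were aligned with a time shift and two angles. This method was devised for circular orbits~\cite{Varma} and was assumed to carry over.

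Eccentric modeling has advanced quickly since then. There are hybrids at larger mass ratios~\cite{Manna}, multi-mode phenomenological and effective-one-body models~\cite{Planas,SEOBv6}, and a multi-mode NR surrogate~\cite{Surrogate}. The analytical modes have been extended to aligned spins~\cite{HK,GKB} and to tides~\cite{Henry}. To our knowledge, 3PN remains the highest order available for bound eccentric orbits of comparable masses. The modes at this order are all computed with the binary's center of mass held at the origin.

That condition cannot hold in an inertial frame, because the binary recoils. For circular orbits the recoil is a 3.5PN effect on the positions of the bodies~\cite{BF,BFT}, and can be dropped. An eccentric orbit, however, emits net momentum in each radial period~\cite{Fitchett}, in a direction that turns only as fast as the periastron. The resulting motion was studied by Junker and Sch\"afer~\cite{JS}. Kastha~\cite{Kastha} noted that the accumulated momentum is enhanced by one PN order, in analogy with the slow oscillatory memory of Ref.~\cite{Ebersold}. Bini \emph{et al.}~\cite{Bini} recently treated the same slow part of the recoil by a multi-scale method, in a study of the radiation-reacted orbit. We claim no novelty for this motion or for its leading-order size.

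It is also known that a displaced source mixes the modes~\cite{Boyle,Woodford}. Khairnar \emph{et al.}~\cite{Khairnar} used the PN center-of-mass motion to fix the frames of quasi-circular NR waveforms, and left eccentric systems open. What seems to have gone unnoticed is that, for eccentric orbits, the two effects together enter the waveform well below 3PN order.

\subsection{Summary of the current work}

Let $x$ be the usual PN parameter. The precession rate is of order $x^{5/2}$, while the orbital frequency is of order $x^{3/2}$. Each time integral of a flux that rotates with the periastron therefore gains a factor $1/x$. The position of the center of mass involves two such integrals. We obtain the following results.

\begin{enumerate}
\item The center of mass circles with radius of order $x^{1/2}M$, compared with $x^{5/2}M$ for a circular orbit. Equation~\eqref{eq:Z} gives this motion to next-to-leading order, exactly in eccentricity.
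\item The motion adds the terms \eqref{eq:rec} to the modes. They begin at 2PN order and are given through 3PN order. All seven modes of Ref.~\cite{Chattaraj} are affected; see Eqs.~\eqref{eq:exact} and \eqref{eq:small}.
\item The published oscillatory memory~\cite{Ebersold} lacks a 3PN term in the $(2,2)$, $(4,2)$ and $(4,4)$ modes. It is given in Eq.~\eqref{eq:mem}, again exactly in eccentricity.
\item No change of inertial frame removes the recoil terms. A fit that tries to remove them produces the spurious boost \eqref{eq:fit}. Equations~\eqref{eq:hybPN}--\eqref{eq:hybmin} define hybrids free of this error.
\end{enumerate}

The work is entirely analytical, and no comparison with simulations is reported. All error terms refer to the PN expansion at fixed eccentricity $e<1$.

Section~\ref{sec:method} collects the inputs. Section~\ref{sec:com} derives the motion of the center of mass, and Sec.~\ref{sec:modes} the new terms in the modes. Section~\ref{sec:hybrid} treats hybrids, and Sec.~\ref{sec:disc} discusses the scope of the results. The appendices contain the orbital averages, independent checks, and the extension to aligned spins.

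\section{Methodology}
\label{sec:method}

\subsection{PN inspiral inputs}

We set Newton's constant, $c$ and the total mass $M=m_1+m_2$ to one, and write $\eta=m_1m_2$ and $\delta=m_1-m_2$. The bodies are nonspinning. Their separation $\bm y_1-\bm y_2$ lies in the plane of $\bm e_1$ and $\bm e_2$, with polar coordinates $(r,\varphi)$. In-plane vectors are written as complex numbers, $Z=Z_1+iZ_2$, and a bar denotes conjugation. We abbreviate
\begin{equation}
\gamma=1/r,\qquad \rho=\dot r,\qquad \tau=r\dot\varphi .
\end{equation}
The modes at distance $D$ are normalized as in Refs.~\cite{Chattaraj,Ebersold},
\begin{equation}
h_{\ell m}=\frac{2\eta}{D}\sqrt{\frac{16\pi}{5}}\;\h_{\ell m},\qquad
\h_{\ell m}=x\,\hat H_{\ell m}\,e^{-im\varphi},
\end{equation}
with $\hat H_{22}=1+\dots$. A term of order $x^j$ in $\hat H_{\ell m}$ is called $j$PN.

Let $l$ be the mean anomaly, $n$ the mean motion, $k$ the fractional periastron advance, and $\lambda$ the secular part of $\varphi$. Then $\omega=\dot\lambda=(1+k)n$ and $x=\omega^{2/3}$. The eccentricity $e$ is the time eccentricity in harmonic coordinates. We define
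\begin{equation}
\varpi=\lambda-l,\qquad \Omega=\dot\varpi=kn,\qquad y=\frac{x}{1-e^2}.
\end{equation}
The angle $\varpi$ locates the periastron.

The 1PN orbit~\cite{DD,ABIS} is $r=a_r(1-e_r\cos u)$, $l=u-e\sin u$ and $\varphi=\varpi+v+k(v-l)$. Here $v$ is the true anomaly built with $e_\varphi$, and
\begin{align}
a_r&=x^{-1}\left[1+2y-(3-\tfrac13\eta)x\right],& n&=x^{3/2}(1-3y),\nonumber\\
e_r&=e\left[1+(4-\tfrac32\eta)x\right],& e_\varphi&=e\left[1+(4-\eta)x\right].
\label{eq:QK}
\end{align}
Introduce $z=e_\varphi^2$, $s=\sqrt{1-z}$, $C=e_\varphi\cos v$, $S=e_\varphi\sin v$ and $U=1+C$. Since $e_r/e_\varphi=1-\eta x/2$, we have $r-\eta/2=1/(\epsilon U)$, where
\begin{equation}
\epsilon=\frac{1}{(a_r-\eta/2)s^2}
=y\left\{1+y\left[1+\tfrac16\eta+(5-\tfrac{13}{6}\eta)e^2\right]\right\}.
\label{eq:eps}
\end{equation}
Differentiating Kepler's equation then gives
\begin{align}
\gamma&=\epsilon U(1-\tfrac12\eta\epsilon U),&
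\dot v&=\epsilon^{3/2}U^2(1-\epsilon w),\nonumber\\
\rho&=\epsilon^{1/2}S(1-\epsilon w),&
\tau&=\epsilon^{1/2}U\left[1+\epsilon(3+\tfrac12\eta U-w)\right],
\label{eq:orbit}
\end{align}
with $w=(4-\eta)U+w_0$ and $w_0=(\tfrac12+\tfrac54\eta)s^2$.

We shall divide by $\Omega$, so the periastron advance is needed to 2PN order~\cite{ABIS}:
\begin{equation}
k=3y+y^2\left[\tfrac{27}{2}-7\eta+(\tfrac{51}{4}-\tfrac{13}{2}\eta)e^2\right]
=3\epsilon\left[1+\epsilon\left(\tfrac72-\tfrac52\eta-\tfrac34z\right)\right].
\label{eq:k}
\end{equation}
Radiation reaction adds no secular term to $\dot l$ or $\dot\lambda$ at 2.5PN order~\cite{DGI}. The leading evolution of $y$ and $e$~\cite{Peters}, measured in units of the precession rate, is
\begin{equation}
\frac{\dot y}{\Omega y}=\frac{8}{15}\eta y^{3/2}(8+7e^2),\qquad
\frac{\dot e}{\Omega e}=-\frac{1}{45}\eta y^{3/2}(304+121e^2).
\label{eq:peters}
\end{equation}

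\subsection{Balance laws}

The momentum $P$ and the center-of-mass integral $G$ of the binary obey
\begin{equation}
\dot P=-F_P,\qquad \dot G=P-F_G .
\label{eq:balance}
\end{equation}
These laws were derived from the equations of motion in Ref.~\cite{BF}, and to relative 1PN order in Ref.~\cite{BFT}. The modes of Refs.~\cite{MAI,Boetzel,Ebersold,HK} assume $P=G=0$.

The momentum flux to relative 1PN order~\cite{Wiseman,RBK,Kastha}, resolved into radial and tangential parts, is\footnote{Equation~(4.1) of Ref.~\cite{Kastha}, as available to us, has 4358 where we use 4385. That would turn 4992 and 788 below into 4911 and 707. The radial check in Appendix~\ref{app:checks} confirms 788.}
\begin{align}
F_P&=\tfrac{8}{105}\,\delta\eta^2\gamma^4e^{i\varphi}(f_r+if_t),\label{eq:FP}\\
f_r&=\rho(5\tau^2-2\rho^2+4\gamma)+f_r^{(1)},\qquad
f_t=-\tau(50\tau^2+12\rho^2+8\gamma)+f_t^{(1)},\nonumber\\
f_r^{(1)}&=\frac{\rho}{18}\Big[(2331-1566\eta)\tau^4-(582-420\eta)\tau^2\rho^2+(156-48\eta)\rho^4\nonumber\\
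&\qquad-(4992-1410\eta)\gamma\tau^2-(788-212\eta)\gamma\rho^2-(258-148\eta)\gamma^2\Big],\nonumber\\
f_t^{(1)}&=\frac{\tau}{18}\Big[-(2775-3108\eta)\tau^4+(6210-1494\eta)\tau^2\rho^2+(996-420\eta)\rho^4\nonumber\\
&\qquad+(8163-1458\eta)\gamma\tau^2+(66-1488\eta)\gamma\rho^2+(1512+136\eta)\gamma^2\Big].\nonumber
\end{align}
The center-of-mass flux is needed only at leading order, where $F_G^i=\frac{2}{21}I^{(3)}_{ijk}I^{(3)}_{jk}$ in terms of the mass multipole moments~\cite{BF}. Appendix~\ref{app:avg} reduces this to
\begin{equation}
F_G=-\tfrac{8}{105}\,\delta\eta^2\gamma^2e^{i\varphi}
\left[12\tau^4-39\rho^2\tau^2-6\rho^4+56\gamma\tau^2+12\gamma\rho^2-i\rho\tau(45\tau^2+10\gamma)\right].
\label{eq:FG}
\end{equation}

\subsection{Time integrals of rotating fluxes}
\label{sec:integrals}

By rotational covariance, each flux that we integrate has the form $e^{ip\varpi}\sum_jA_j e^{ijl}$, with $p$ a nonzero integer. The $A_j$ vary on the radiation-reaction time $T\sim1/(\eta x^4)$. Terms with $j\neq0$ are \emph{fast}, and integration divides them by a frequency of order $n$. The term with $j=0$ is \emph{slow}, and is divided by $p\Omega$.

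Put $B=A_0/(ip\Omega)$ and $\mu=1/(\Omega T)\sim\eta x^{3/2}$. Then, over times of order $T$,
\begin{equation}
\int A_0e^{ip\varpi}dt=e^{ip\varpi}\left[B+\frac{i\dot B}{p\Omega}+\bigO(\mu^2B)\right]+\text{const}.
\label{eq:ibp}
\end{equation}
To see this, differentiate the two explicit terms. They return the integrand, plus a term of the same form with amplitude $\bigO(\mu^2A_0)$. The step can be repeated. After $N$ steps the leftover amplitude is $\bigO(\mu^NA_0)$, and its integral over a time $T$ is $\bigO(\mu^{N-1}B)$. As $N$ is arbitrary, the formula may also be applied twice in succession.

For a fast term, the analogue of the second term in Eq.~\eqref{eq:ibp} is of relative 2.5PN order. For a slow term it is of relative \emph{1.5PN} order. This will matter for the memory.

\section{Motion of the center of mass}
\label{sec:com}

\subsection{Slow part of the fluxes}

Let $\mathcal F_P=\avg{e^{-i\varpi}F_P}_l$ and $\mathcal F_G=\avg{e^{-i\varpi}F_G}_l$, where the subscript names the averaging variable. We insert Eq.~\eqref{eq:orbit} into Eq.~\eqref{eq:FP}, use $dl=n\,dv/\dot v$, and expand $e^{ik(v-l)}$. This gives
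\begin{equation}
\mathcal F_P=\tfrac{8}{105}\delta\eta^2n\epsilon^4
\avg{e^{iv}U^2\left\{(R_0+iT_0)[1+3i\epsilon(v-l)]+\epsilon(R_1+iT_1)\right\}}_v ,
\end{equation}
where
\begin{align}
R_0&=S(5U^2-2S^2+4U),\qquad T_0=-U(50U^2+12S^2+8U),\nonumber\\
R_1&=S\left[-w(10U^2-4S^2)+30U^2-\eta U(5U^2-4S^2+10U)\right]+f_r^{(1)},\nonumber\\
T_1&=U\left[w(100U^2+24S^2)-450U^2-36S^2-24U+\eta U(25U^2+18S^2+16U)\right]+f_t^{(1)} .
\label{eq:RT}
\end{align}
Here $f_r^{(1)}$ and $f_t^{(1)}$ are evaluated at $(\rho,\tau,\gamma)=(S,U,U)$. The $R_a$ are odd in $v$ and the $T_a$ are even. Hence
\begin{equation}
\mathcal F_P=\frac{8i}{105}\,\frac{\delta\eta^2n\epsilon^4}{e_\varphi}\left[K_0+\epsilon(K_1+K_2)\right],
\label{eq:FPslow}
\end{equation}
with $K_a=\avg{U^2(SR_a+CT_a)}_v$ for $a=0,1$, and
\begin{equation}
K_2=3e_\varphi\avg{(v-l)\,U^2(R_0\cos v-T_0\sin v)}_v .
\end{equation}
These averages are evaluated in Appendix~\ref{app:avg}:
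\begin{align}
K_0&=-\tfrac{7}{16}z\,\mathcal P_0(z),\qquad \mathcal P_0(z)=312+456z+37z^2,\nonumber\\
K_1&=\left(\tfrac{3283}{3}+\tfrac{1995}{4}\eta\right)z+\left(\tfrac{24985}{8}+\tfrac{2415}{2}\eta\right)z^2
+\left(\tfrac{1676}{3}+\tfrac{9345}{32}\eta\right)z^3-\tfrac{4983}{128}z^4,\nonumber\\
K_2&=28+\tfrac{911}{4}z+\tfrac{1419}{8}z^2+\tfrac{315}{32}z^3-s^3\left(28+\tfrac{383}{4}z+\tfrac{195}{16}z^2\right).
\label{eq:K}
\end{align}
The term $K_0$ is Fitchett's result~\cite{Fitchett}. The same method applied to Eq.~\eqref{eq:FG} gives
\begin{equation}
\mathcal F_G=-\tfrac{1}{105}\,\delta\eta^2n\epsilon^{5/2}e_\varphi(1084+391z).
\label{eq:FGslow}
\end{equation}

\subsection{Trajectory}

Translating the binary by $Z$ changes $G$ by $\mathcal MZ$, where $\mathcal M=1-\eta x/2$ is the mass including the binding energy. Integrating Eq.~\eqref{eq:balance} with Eq.~\eqref{eq:ibp}, we find
\begin{equation}
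Z=\frac{e^{i\varpi}}{\mathcal M}\left(\frac{\mathcal F_P}{\Omega^2}+\frac{i\mathcal F_G}{\Omega}\right)+Z_0+V_0t .
\label{eq:Zgen}
\end{equation}
The constants $Z_0$ and $V_0$ label the inertial frame. We call the frame in which they vanish the \emph{mean frame}.

We have $\mathcal F_P\sim x^{11/2}$ and $\mathcal F_G\sim x^4$. The first term in Eq.~\eqref{eq:Zgen} is thus of order $x^{1/2}$, and the second is a 1PN correction to it. Everything omitted is of relative order $x^{3/2}$ or higher:
\begin{itemize}
\item Tails in $F_P$, and the second term of Eq.~\eqref{eq:ibp}, are of relative order $x^{3/2}$.
\item The displacement feeds back on the fluxes. It changes $F_P$ by $\bigO(\omega Zx^5)$ and $F_G$ by $\bigO(Zx^5)$, where $x^5$ is the size of the energy flux. Both changes are of relative order $x^{3/2}$.
\item The fast part of $Z$, and the local 3.5PN terms in $G$, are of size $x^{5/2}$ and so of relative order $x^2$.
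\end{itemize}
The last estimate also shows that the result is the same for definitions of $F_G$ that differ by a total time derivative, such as those of Refs.~\cite{BF,Khairnar}.

In the mean frame, Eqs.~\eqref{eq:k} and \eqref{eq:FPslow}--\eqref{eq:Zgen} give $Z=-i\zeta e^{i\varpi}$, with
\begin{equation}
\zeta=\frac{\delta\eta^2e_\varphi\epsilon^2}{270\,n}
\left\{\mathcal P_0(z)\left[1+\epsilon\left(-7+\tfrac{11}{2}\eta+\tfrac{3-\eta}{2}z\right)\right]
-\frac{16\epsilon}{7z}(K_1+K_2)+\tfrac67\epsilon s^3(1084+391z)\right\}.
\end{equation}
To convert to $(x,e)$, Eqs.~\eqref{eq:QK} and \eqref{eq:eps} supply
\begin{align}
\epsilon^2/n&=y^{1/2}(1-e^2)^{-3/2}\left\{1+y\left[5+\tfrac13\eta+(10-\tfrac{13}{3}\eta)e^2\right]\right\},\nonumber\\
e_\varphi\mathcal P_0(z)&=e\left[\mathcal P_0(e^2)+(4-\eta)y(1-e^2)(312+1368e^2+185e^4)\right].
\end{align}
The result is
\begin{equation}
Z=-i\zeta e^{i\varpi},\qquad
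\zeta=\frac{\delta\eta^2e\,y^{1/2}}{270(1-e^2)^{3/2}}\left[\mathcal P_0+y\,\mathcal P_1+\bigO(x^{3/2})\right],
\label{eq:Z}
\end{equation}
where $\mathcal P_0=312+456e^2+37e^4$ and
\begin{align}
\mathcal P_1={}&-\frac{50356}{21}-644e^2-\frac{36181}{42}e^4-\frac{12629}{56}e^6
+\eta\left(368-2664e^2-\frac{4418}{3}e^4+\frac{37}{6}e^6\right)\nonumber\\
&+\frac{(1-e^2)^{3/2}(64+1148e^2+363e^4)-64}{e^2}.
\label{eq:P1}
\end{align}
The last term is regular at $e=0$. For small eccentricity,
\begin{equation}
\zeta=\frac{52}{45}\delta\eta^2e\,x^{1/2}\left[1-\left(\frac{3533}{819}-\frac{46}{39}\eta\right)x\right]+\bigO(e^3).
\label{eq:zetasmall}
\end{equation}
The displacement is perpendicular to the line of apsides. The velocity is along it, and at leading order
\begin{equation}
V=\dot Z=\Omega\zeta e^{i\varpi}=\tfrac{1}{90}\delta\eta^2e\,y^3\,\mathcal P_0\,e^{i\varpi}.
\label{eq:V}
\end{equation}

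\section{Impact of recoil and memory on the modes}
\label{sec:modes}

\subsection{Recoil terms}

The displacement delays the wave by a phase of order $\omega Z\sim x^2$. To reach 3PN order we need its effect to relative 1PN accuracy. At that accuracy the waveform is linear in the time derivatives of the 1PN source moments, which are local in time and valid in any frame~\cite{LRR}. Tails and other nonlinear interactions multiply the effect by at least $x^{3/2}$.

Near any given time, replace $Z(t)$ by its tangent line. The terms neglected contain at least two derivatives of $Z$, and are of order $\ddot Z/\omega\sim x^4$. Terms quadratic in $Z$, and those due to its fast part, are also of order $x^4$.

A binary whose center of mass moves uniformly is a Poincar\'e transform of one at rest. Its waveform in the direction $\bm N$ follows from the rest-frame waveform by three changes~\cite{Boyle}. The retarded time is shifted by $\bm N\cdot\bm Z$, the amplitude is multiplied by $1+\bm N\cdot\bm V$, and the direction is aberrated. With $f=\bm N\cdot\bm V$, and $\nabla$ the covariant derivative on the sphere,
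\begin{equation}
\Delta\h=(\bm N\cdot\bm Z)\,\dot\h+f\,\h-\nabla^Af\,\nabla_A\h .
\label{eq:poincare}
\end{equation}

Since $\nabla^2f=-2f$, the last two terms equal $-\frac12[\nabla^2(f\h)-f\nabla^2\h]$. On harmonics of spin weight $-2$, $\nabla^2$ has eigenvalue $4-\ell(\ell+1)$. The boost therefore couples $\ell'$ to $\ell$ with the matrix element of $f$, multiplied by
\begin{equation}
\kappa=\tfrac12\left[\ell(\ell+1)-\ell'(\ell'+1)\right]=\ell,\ 0,\ -(\ell+1)
\quad\text{for}\quad \ell'=\ell-1,\ \ell,\ \ell+1 .
\end{equation}
In polar angles, $\bm N\cdot\bm Z=\frac12\sin\theta\,(\bar Ze^{i\phi}+Ze^{-i\phi})$. The required matrix elements are standard~\cite{Ruiz}:
\begin{gather}
\tfrac12\sin\theta\,e^{i\phi}\,Y^{\ell m}_{-2}
=a_{\ell m}Y^{\ell,m+1}_{-2}+b_{\ell,-m}Y^{\ell-1,m+1}_{-2}-b_{\ell+1,m+1}Y^{\ell+1,m+1}_{-2},\nonumber\\
a_{\ell m}=\frac{\sqrt{(\ell-m)(\ell+m+1)}}{\ell(\ell+1)},\qquad
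b_{\ell m}=\frac{1}{2\ell}\sqrt{\frac{(\ell^2-4)(\ell+m)(\ell+m-1)}{4\ell^2-1}} .
\end{gather}
Projecting Eq.~\eqref{eq:poincare} gives $\Delta\h^{\rm rec}=\mathcal T[Z]\,\h$, where
\begin{align}
(\mathcal T[Z]\,\h)_{\ell m}={}&a_{\ell,-m}\bar Z\,\dot\h_{\ell,m-1}+a_{\ell m}Z\,\dot\h_{\ell,m+1}\nonumber\\
&-b_{\ell m}\left(\bar Z\partial_t+\ell\bar V\right)\h_{\ell-1,m-1}
+b_{\ell,-m}\left(Z\partial_t+\ell V\right)\h_{\ell-1,m+1}\nonumber\\
&+b_{\ell+1,1-m}\left[\bar Z\partial_t-(\ell+1)\bar V\right]\h_{\ell+1,m-1}
-b_{\ell+1,m+1}\left[Z\partial_t-(\ell+1)V\right]\h_{\ell+1,m+1}.
\label{eq:rec}
\end{align}

We insert Eqs.~\eqref{eq:Z} and \eqref{eq:V}, together with the instantaneous modes through 1PN order, which are known for arbitrary eccentricity~\cite{MAI}. \emph{This gives the recoil contribution to every mode, for any $e<1$, with an error of 3.5PN order.}

The nonoscillatory memory must not be inserted in Eq.~\eqref{eq:rec}, because it is a time integral of the energy flux. The recoil changes that flux by a total derivative and by terms proportional to $V$. The isotropic and even-$m$ parts of these terms oscillate, apart from a piece of order $V\mathcal F_P$. That piece accumulates to at most $V\mathcal F_PT\sim x^{9/2}$ in $\h$, which is of 3.5PN order. The oscillating pieces are smaller still.

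The $(2,0)$ and $(2,\pm2)$ modes feed the odd-$m$ modes with $\ell=2,3$ at 2PN order. Those feed the even-$m$ modes with $\ell\le4$ at 2.5PN order. At 3PN order the odd-$m$ modes with $\ell\le5$ are reached.

\subsection{Explicit modes}

Let $Q_{ij}=I^{(3)}_{ij}$. An index ``$-$'' denotes contraction with $\bm e_1-i\bm e_2$. At Newtonian order,
\begin{align}
Q_{--}&=-2\eta\gamma^2(\rho-4i\tau)e^{-2i\varphi},& \dot\h_{22}&=-Q_{--}/(4\eta),\nonumber\\
Q_{33}&=\tfrac23\eta\gamma^2\rho,& \dot\h_{20}&=-\sqrt6\,Q_{33}/(4\eta).
\label{eq:Q}
\end{align}
Equation~\eqref{eq:rec} then gives the 2PN terms, exactly in eccentricity:
\begin{align}
\Delta\hat H_{21}&=-\frac{\mathcal A}{6}\,U^2\left[(4U+iS)e^{-iv}+iSe^{iv}\right],\nonumber\\
\Delta\hat H_{31}&=-\frac{\mathcal A}{6\sqrt{14}}\,U^2\left[(4U+iS)e^{-iv}-2iSe^{iv}\right],\nonumber\\
\Delta\hat H_{33}&=-\frac{\mathcal A}{2}\sqrt{\frac{5}{42}}\,U^2(4U+iS)e^{iv},
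\qquad
\mathcal A=\frac{\delta\eta^2e\,x^2\,\mathcal P_0}{270(1-e^2)^{9/2}} .
\label{eq:exact}
\end{align}

At first order in $e$ the factor $Z$ already supplies the eccentricity, so the circular modes suffice~\cite{BFIS}:
\begin{gather}
\hat H_{22}=1-\tfrac{107-55\eta}{42}x,\quad
\hat H_{21}=\tfrac i3\delta x^{1/2},\quad
\hat H_{33}=-\tfrac{3i}{4}\sqrt{\tfrac{15}{14}}\,\delta x^{1/2},\quad
\hat H_{31}=\tfrac{i}{12\sqrt{14}}\delta x^{1/2},\nonumber\\
(\hat H_{32},\hat H_{44},\hat H_{42})=\left(\tfrac13\sqrt{\tfrac57},\,-\tfrac89\sqrt{\tfrac57},\,\tfrac{\sqrt5}{63}\right)(1-3\eta)x .
\end{gather}
On these modes, $\bar Z\partial_t+\kappa\bar V$ acts as $\zeta\omega e^{-i\varpi}(m-1+3\kappa x)$. Likewise $Z\partial_t+\kappa V$ acts as $-\zeta\omega e^{i\varpi}(m+1-3\kappa x)$. Put $\mathcal A_0=\frac{52}{45}\delta\eta^2ex^2$ and use Eq.~\eqref{eq:zetasmall}. Through 3PN order, the modes of Ref.~\cite{Chattaraj} and the $(3,1)$ mode acquire
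\begin{align}
\Delta\hat H_{22}&=i\mathcal A_0\,\delta x^{1/2}\left(\tfrac{19}{168}e^{il}-\tfrac{45}{56}e^{-il}\right),\nonumber\\
\Delta\hat H_{21}&=-\tfrac23\mathcal A_0\,e^{-il}\left[1-\left(\tfrac{11629}{1638}-\tfrac{583}{182}\eta\right)x\right],\nonumber\\
\Delta\hat H_{33}&=-\sqrt{\tfrac{10}{21}}\,\mathcal A_0\left\{e^{il}\left[1-\left(\tfrac{2077}{819}-\tfrac{235}{78}\eta\right)x\right]+\tfrac{16}{9}(1-3\eta)x\,e^{-il}\right\},\nonumber\\
\Delta\hat H_{32}&=i\sqrt{\tfrac57}\,\mathcal A_0\,\delta x^{1/2}\left(-\tfrac{5}{48}e^{il}+\tfrac{9}{16}e^{-il}\right),\nonumber\\
\Delta\hat H_{31}&=-\tfrac{2}{3\sqrt{14}}\mathcal A_0\,e^{-il}\left[1-\left(\tfrac{8720}{819}-\tfrac{9}{26}\eta\right)x\right],\nonumber\\
\Delta\hat H_{44}&=\tfrac{9i}{8}\sqrt{\tfrac57}\,\mathcal A_0\,\delta x^{1/2}e^{il},\nonumber\\
\Delta\hat H_{43}&=\tfrac{\sqrt{70}}{45}\mathcal A_0(1-3\eta)x\left(-e^{il}+\tfrac{16}{7}e^{-il}\right),\nonumber\\
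\Delta\hat H_{55}&=\tfrac{16}{9}\sqrt{\tfrac{6}{11}}\,\mathcal A_0(1-3\eta)x\,e^{il}.
\label{eq:small}
\end{align}

\subsection{Memory terms}

Momentum is the dipole of the radiated energy. The higher multipoles of the same energy distribution source the nonlinear memory. Their slow parts enter the waveform at 1.5PN order~\cite{Ebersold}. By Sec.~\ref{sec:integrals}, the second term of Eq.~\eqref{eq:ibp} then contributes at 3PN order. Only the first term is kept in Eq.~(30) of Ref.~\cite{Ebersold} and in Eq.~(2.36) of Ref.~\cite{HK}. We now compute the second.

Only the leading source is needed. The memory parts of the radiative mass moments obey~\cite{BFIS}
\begin{equation}
\dot{\mathcal U}_{ij}=-\tfrac27Q_{a\langle i}Q_{j\rangle a},\qquad
\dot{\mathcal U}_{ijkl}=\tfrac25Q_{\langle ij}Q_{kl\rangle}.
\end{equation}
For a planar orbit their components with $m>0$ are
\begin{equation}
\dot{\mathcal U}_{--}=\tfrac27Q_{33}Q_{--},\qquad
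\dot{\mathcal U}_{--33}=\tfrac{6}{35}Q_{33}Q_{--},\qquad
\dot{\mathcal U}_{----}=\tfrac25Q_{--}^2 .
\end{equation}
The corresponding modes are
\begin{equation}
\h_{22}=-\frac{\mathcal U_{--}}{4\eta},\qquad
\h_{42}=-\frac{\sqrt5\,\mathcal U_{--33}}{144\eta},\qquad
\h_{44}=-\frac{\sqrt{35}\,\mathcal U_{----}}{2016\eta}.
\end{equation}
In particular, the memory in $\h_{42}$ is that in $\h_{22}$ divided by $12\sqrt5$.

We insert Eq.~\eqref{eq:Q}, and use $\avg{\gamma^4X}_l=n y^{5/2}\avg{U^2X}_v$ together with
\begin{equation}
\avg{U^2S(S-4iU)e^{-2iv}}_v=-\tfrac14e^2(13+2e^2),\qquad
\avg{U^2(S-4iU)^2e^{-4iv}}_v=-\tfrac{25}{16}e^4 .
\end{equation}
With $\Omega=3yn$, the first term of Eq.~\eqref{eq:ibp} gives $\h_{\ell m}=B_{\ell m}e^{-im\varpi}$, where
\begin{equation}
B_{22}=-\frac{i\eta}{252}\,y^{5/2}e^2(13+2e^2),\qquad
B_{44}=\frac{25i\eta}{6912\sqrt{35}}\,y^{5/2}e^4 .
\end{equation}
The coefficient $-13i/252$ agrees with Eq.~(34a) of Ref.~\cite{Ebersold}.

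The second term is $-i\dot B_{\ell m}e^{-im\varpi}/(m\Omega)$. Equation~\eqref{eq:peters} implies
\begin{equation}
\frac1\Omega\frac{d}{dt}\left(y^{5/2}e^{2j}\right)=\frac{2}{45}\eta y^4e^{2j}\left[240+210e^2-j(304+121e^2)\right].
\end{equation}
The missing 3PN terms are therefore
\begin{align}
\Delta\h^{\rm mem}_{22}&=\frac{\eta^2y^4e^2}{11340}\left(832-421e^2+64e^4\right)e^{-2i\varpi},\qquad
\Delta\h^{\rm mem}_{42}=\frac{\Delta\h^{\rm mem}_{22}}{12\sqrt5},\nonumber\\
\Delta\h^{\rm mem}_{44}&=-\frac{5\eta^2y^4e^4}{7776\sqrt{35}}\left(23+2e^2\right)e^{-4i\varpi}.
\label{eq:mem}
\end{align}
For small $e$, the dominant mode gains $\Delta\hat H_{22}=\frac{208}{2835}\eta^2e^2x^3e^{2il}$. The published slow term at this order is $-\frac{29}{126}i\pi\eta e^2x^3e^{2il}$, which differs in both phase and mass dependence. The slow memory in all other modes begins at 2PN order or later, so its correction lies beyond 3PN order.

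\section{A corrected hybrid}
\label{sec:hybrid}

\subsection{Frame alignment}

We first show that the 2PN terms cannot be removed by aligning frames. A time shift, a rotation about $\bm e_3$, or a change of $(x,e,l)$ must leave the dominant mode unchanged through 2PN order, since the new terms do. Such changes alter the odd-$m$ modes only at 2.5PN order. A tilt of the axis, or a translation or boost along it, breaks the symmetry $h_{\ell,-m}=(-1)^\ell\bar h_{\ell m}$ that both waveforms share.

There remain translations and boosts in the plane. They replace $Z$ by $Z-Z_0-V_0t$, and leave
\begin{equation}
\Delta\h_{33}=-\sqrt{\tfrac{5}{42}}\,\left(\bar Z-\bar Z_0-\bar V_0t\right)\dot\h_{22}
\end{equation}
at 2PN order. By Eq.~\eqref{eq:Q}, $\dot\h_{22}$ never vanishes. The term can thus be removed only if $Z$ is linear in time, which fails whenever $\delta e\neq0$.

The failure can be quantified. Take a window centered on $t_w$, in which the periastron advances by a fixed angle $\Theta$. In the window, $\zeta$ and $\Omega$ are constant up to relative corrections $\bigO(\mu\Theta)$. Write $\varpi-\varpi(t_w)=\Theta\xi/2$ with $|\xi|\le1$, and use
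\begin{equation}
e^{i\Theta\xi/2}=\sum_j(2j+1)\,i^j\,\mathrm j_j(\Theta/2)\,P_j(\xi),
\end{equation}
where $\mathrm j_j$ are spherical Bessel functions and $P_j$ are Legendre polynomials. The best straight line through $Z$ consists of the terms $j=0,1$. Its slope and residual are
\begin{equation}
V_0=\frac{6\,\mathrm j_1(\Theta/2)}{\Theta}\,V(t_w),\qquad
\avg{|Z-Z_0-V_0t|^2}_t=\zeta^2\left[1-\mathrm j_0^2(\Theta/2)-3\,\mathrm j_1^2(\Theta/2)\right].
\label{eq:fit}
\end{equation}
Over one precession cycle the residual is $(1-3/\pi^2)\zeta^2$, about $70\%$ of the total.

In a shorter window the fit succeeds, but it does so by mistaking the recoil for a boost of the frame. For example, a window of length $1000M$ at $x=0.06$ has $\Theta\simeq2.6$, and gives $V_0\simeq0.84\,V(t_w)$. In the frame so chosen the binary drifts by $-V_0(t-t_w)$. The NR part of the hybrid contains this drift, while the uncorrected PN part does not.

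The drift accumulates. For small $e$ the remaining inspiral time is $T=5/(256\eta x^4)$, and Eq.~\eqref{eq:V} gives
\begin{equation}
|V|T=\frac{13}{192}\frac{|\delta|\eta e}{x},\qquad
\omega|V|T=\frac{13}{192}|\delta|\eta e\,x^{1/2}.
\label{eq:drift}
\end{equation}
By Eq.~\eqref{eq:rec}, the second quantity sets the size of the mode mixing at a time $T$ from the window. It is of 0.5PN order, like the leading terms of the odd-$m$ modes. At fixed $\Theta$, the relative error in those modes is thus proportional to $\eta e$ and does not decrease as the window is moved to lower frequency.

\subsection{Prescription}

The remedy is to include the physical motion on the PN side, and to fit only the constants of integration. We define
\begin{align}
\tilde\h^{\rm PN}&=\h^{\rm PN}+\mathcal T[Z]\,\h^{\rm PN}+\Delta\h^{\rm mem},\label{eq:hybPN}\\
\tilde\h^{\rm NR}&=\left(1-\mathcal T[Z_0+V_0t]\right)\h',\qquad
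\h'_{\ell m}(t)=\h^{\rm NR}_{\ell m}(t-t_0)\,e^{i(m\varphi_0+\psi)} .
\end{align}
Here $Z$ is given by Eq.~\eqref{eq:Z}, and $\mathcal T[Z]$ acts on the instantaneous modes only. The second line assumes $\omega|Z_0+V_0t|\ll1$; otherwise the finite transformation of Ref.~\cite{Boyle} should be used. We then minimize
\begin{equation}
\int_{t_i}^{t_f}dt\sum_{\ell,m}\left|\tilde\h^{\rm NR}_{\ell m}-\tilde\h^{\rm PN}_{\ell m}\right|^2
\label{eq:hybmin}
\end{equation}
over $(t_0,\varphi_0,\psi,Z_0,V_0)$, and blend the two waveforms across the window as in Refs.~\cite{Varma,Chattaraj}. Both parts of the hybrid then refer to the mean frame.

The four new real parameters enter linearly, so they follow from a $4\times4$ linear system. This system is nonsingular at leading order, because the $(3,3)$ component of $\mathcal T[Z_0+V_0t]\,\h'$ vanishes on an interval only if $Z_0=V_0=0$.

When the center-of-mass charge of the simulation is available, it is more direct to fit it to $Z(t)+Z_0+V_0t$. This extends the method of Ref.~\cite{Khairnar} to eccentric orbits, and avoids the truncation errors of the other PN terms in the modes.

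\subsection{Size of the effects}

The following numbers are leading-order estimates from the formulas above, for mass ratio $q=2$. The eccentric hybrids of Ref.~\cite{Chattaraj} with this mass ratio start at $x=0.045$, with $e$ between $0.108$ and $0.367$.

Over that range $\mathcal A$ lies between $4\times10^{-6}$ and $3\times10^{-5}$. The new amplitudes are therefore far too small to change the mismatches or parameter biases reported there. They grow with eccentricity, since $\zeta\propto(1-e^2)^{-3/2}$ at fixed $y$.

For the frame, the slow motion is the dominant effect. Over the same range $\zeta$ lies between $5\times10^{-4}M$ and $2\times10^{-3}M$. This is about 6 to 30 times the quasi-circular amplitude $\frac{1142}{105}\delta\eta^2x^{5/2}$ modeled in Ref.~\cite{Khairnar}.

Finally, for $e=0.2$ and a short window at $x=0.06$, Eq.~\eqref{eq:drift} gives a displacement of about $0.017M$ by merger. With a peak frequency $M\omega_{22}\simeq0.35$, this leaks about $2\times10^{-3}$ of the dominant mode into the $(3,3)$ mode.

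\section{Discussion}
\label{sec:disc}

We have computed two sets of terms that are absent from the 3PN modes of eccentric binaries. Both come from fluxes that rotate with the periastron, for which the usual counting of orders fails. The recoil terms, Eqs.~\eqref{eq:Z} and \eqref{eq:rec}, begin at 2PN order. The memory terms, Eq.~\eqref{eq:mem}, are of 3PN order. Both are exact in eccentricity, and both can be added to any model that uses the center-of-mass modes of Refs.~\cite{MAI,Boetzel,Ebersold,HK}. We also showed that the circular-orbit alignment adopted in Ref.~\cite{Chattaraj} does not carry over beyond 1.5PN order for unequal masses, and gave a replacement.

The results have three limitations. First, we take the other published terms as given, and do not claim that no term of a different origin is missing. Second, the expansion requires many precession cycles per radiation-reaction time. It fails close to the parabolic limit, where $\eta y^{3/2}/(1-e^2)$ is not small. There Eq.~\eqref{eq:balance} should be integrated directly. Third, the prescription has not been tested on NR data, and we make no claim of smaller mismatches against simulations.

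The most direct test would be to extract the center-of-mass charge from a long eccentric simulation with unequal masses. After a linear drift is removed, it should circle at the precession frequency, perpendicular to the line of apsides, with the radius in Eq.~\eqref{eq:Z}.

\appendix

\section{Details of the orbital averages}
\label{app:avg}

Let $M_{ab}=\avg{U^aS^{2b}}_v$. Expanding $U^a$, and separately integrating $d(U^aS^{2b+1})/dv$ over a period, gives
\begin{equation}
M_{ab}=\sum_j\binom{a}{2j}\frac{(2j-1)!!\,(2b-1)!!}{(2j+2b)!!}\,z^{j+b},\qquad
\avg{U^aS^{2b}C}_v=\frac{a}{2b+1}M_{a-1,b+1}.
\label{eq:M}
\end{equation}
The values needed are
\begin{align}
M_{21}&=\tfrac12z+\tfrac18z^2,& M_{31}&=\tfrac12z+\tfrac38z^2,& M_{41}&=\tfrac12z+\tfrac34z^2+\tfrac1{16}z^3,\nonumber\\
M_{51}&=\tfrac12z+\tfrac54z^2+\tfrac5{16}z^3,& M_{22}&=\tfrac38z^2+\tfrac1{16}z^3,& M_{61}&=\tfrac12z+\tfrac{15}8z^2+\tfrac{15}{16}z^3+\tfrac5{128}z^4,\nonumber\\
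M_{32}&=\tfrac38z^2+\tfrac3{16}z^3,& M_{23}&=\tfrac5{16}z^3+\tfrac5{128}z^4,& M_{42}&=\tfrac38z^2+\tfrac38z^3+\tfrac3{128}z^4 .
\end{align}
Applying the second identity of Eq.~\eqref{eq:M} to Eq.~\eqref{eq:RT}, we obtain
\begin{align}
K_0={}&-7(35M_{41}+2M_{22}+4M_{31}),\nonumber\\
18K_1={}&(20190\eta-17094)M_{61}+(9768-2070\eta)M_{42}+(\tfrac{3768}{5}-300\eta)M_{23}\nonumber\\
&+(86466-15348\eta)M_{51}+(1892-1916\eta)M_{32}+(2088\eta-32658)M_{41}\nonumber\\
&-648M_{22}-1728M_{31}+252\,w_0(35M_{41}+2M_{22}).
\end{align}
These are the first two lines of Eq.~\eqref{eq:K}.

For $K_2$, the identity $S^2=2U-U^2-s^2$ gives
\begin{equation}
U^2(R_0\cos v-T_0\sin v)=-\frac{1}{e_\varphi}\frac{d\Gamma}{dv},\qquad
\Gamma=\tfrac{15}{2}U^6+5U^5-\tfrac52s^2U^4-\tfrac23s^2U^3 .
\end{equation}
We integrate by parts, using $dl/dv=s^3/U^2$. Then $K_2=3\avg{\Gamma}_v-3s^3\avg{\Gamma/U^2}_v$, and Eq.~\eqref{eq:M} with $b=0$ gives the third line of Eq.~\eqref{eq:K}.

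For $F_G$, the Newtonian moments are $I_{ij}=\eta\,r^{\langle i}r^{j\rangle}$ and $I_{ijk}=-\eta\delta\,r^{\langle i}r^jr^{k\rangle}$, with $r^i$ the separation vector. Let $O_{ijk}=(r^ir^jr^k)^{(3)}$. In the radial and tangential basis,
\begin{align}
(Q_{rr},Q_{rt},Q_{tt})&=\eta\gamma^2\left(-\tfrac43\rho,\,-4\tau,\,\tfrac23\rho\right),\nonumber\\
(O_{rrr},O_{rrt},O_{rtt},O_{ttt})&=\left(6\rho^3-12\gamma\rho,\ 6\rho^2\tau-7\gamma\tau,\ 6\rho\tau^2,\ 6\tau^3\right).
\end{align}
The contraction $F_G^i=-\frac{2}{21}\eta\delta\,(O_{ijk}Q_{jk}-\frac25O_{jaa}Q_{ij})$ gives Eq.~\eqref{eq:FG}. Its slow part is $-\frac{8}{105}\delta\eta^2n\epsilon^{5/2}/e_\varphi$ times
\begin{equation}
\avg{C(12U^4-39U^2S^2-6S^4+56U^3+12US^2)+S^2(45U^3+10U^2)}_v=\tfrac{271}{2}z+\tfrac{391}{8}z^2 ,
\end{equation}
which is Eq.~\eqref{eq:FGslow}.

\section{Checks}
\label{app:checks}

\emph{Circular orbits.} Equations~\eqref{eq:FP} and \eqref{eq:FG} reduce to the known results~\cite{Wiseman,BF}
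\begin{equation}
F_P=-\tfrac{464}{105}\,i\,\delta\eta^2x^{11/2}e^{i\varphi}\left[1-\left(\tfrac{452}{87}+\tfrac{1139}{522}\eta\right)x\right],\qquad
F_G=-\tfrac{544}{105}\,\delta\eta^2x^4e^{i\varphi}.
\end{equation}
The leading coefficient of $F_P$ also follows from the modes and matrix elements of Sec.~\ref{sec:modes}, as $\frac{16}{5}(\frac29-\frac{45}{28}+\frac1{252})=-\frac{464}{105}$. This checks the relative signs of our conventions.

\emph{Radial orbits.} For a test mass, $\ddot r=-\gamma^2(1-4\gamma-3\rho^2)$. The 1PN mass moments of order $2$, $3$ and $4$ have magnitudes $\eta q_\ell$, with
\begin{equation}
q_2=r^2\left(1+\tfrac9{14}\rho^2-\tfrac57\gamma\right),\qquad
q_3=r^3\left(1+\tfrac56\rho^2-\tfrac56\gamma\right),\qquad q_4=r^4 .
\end{equation}
Their derivatives are
\begin{align}
q_2^{(3)}&=-2\rho\gamma^2\left(1-\tfrac{33}{14}\rho^2+\tfrac{29}{7}\gamma\right),\qquad
q_4^{(5)}=\rho\gamma^2(88\gamma-24\rho^2),\nonumber\\
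q_3^{(4)}&=\gamma^2\left(12\gamma-6\rho^2+13\rho^4-\tfrac{254}{3}\gamma\rho^2-\tfrac{253}{3}\gamma^2\right).
\end{align}
The multipole formula for the flux~\cite{RBK} becomes
\begin{equation}
\tfrac{4}{315}\eta^2q_3^{(4)}\left(q_2^{(3)}+\tfrac1{63}q_4^{(5)}\right)
=-\tfrac{8}{105}\eta^2\gamma^4\rho\left[4\gamma-2\rho^2+\tfrac1{18}(156\rho^4-788\gamma\rho^2-258\gamma^2)\right].
\end{equation}
This is Eq.~\eqref{eq:FP} for $\tau=0$, $\delta=-1$ and $\eta\to0$.

\emph{Large eccentricity.} The highest powers of $z$ in $K_0$ and $K_1$ describe small-angle scattering, for which $v$ covers half a period. The radiated momentum is then
\begin{equation}
\pi|\delta|\eta^2\epsilon^4e_\varphi^5\left(\tfrac{37}{30}+\tfrac{1661}{560}\epsilon z\right).
\end{equation}
Let $b$ be the impact parameter and $(1+p_\infty^2)^{1/2}$ the relative Lorentz factor. Equation~\eqref{eq:orbit} gives $\epsilon e_\varphi=1/b$ and $\epsilon z=p_\infty^2[1-(2+\eta/2)p_\infty^2]$. The momentum becomes
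\begin{equation}
\frac{\pi|\delta|\eta^2p_\infty^2}{b^3}\left[\frac{37}{30}+\left(\frac{839}{1680}-\frac{37}{60}\eta\right)p_\infty^2\right].
\end{equation}
This agrees with the expansion of the post-Minkowskian result of Ref.~\cite{Herrmann}.

\emph{Small eccentricity.} Linearizing Eq.~\eqref{eq:FP} directly about the circular orbit, without using Eq.~\eqref{eq:orbit}, gives
\begin{equation}
\mathcal F_P=-\tfrac{52}{5}\,i\,\delta\eta^2e\,x^{11/2}\left[1-\left(\tfrac{3515}{819}+\tfrac{311}{78}\eta\right)x\right].
\end{equation}
This agrees with Eq.~\eqref{eq:FPslow}. The factors $\Omega^{-2}$ and $\mathcal M^{-1}$ add $(-3+\frac{14}{3}\eta)x$ and $\frac12\eta x$ to the bracket, and $\mathcal F_G$ adds $\frac{271}{91}x$. The sum reproduces Eq.~\eqref{eq:zetasmall}.

\emph{Mode mixing.} Under a displacement, the oscillating Newtonian moments change by
\begin{equation}
\Delta I_{ijk}=3Z_{\langle i}I_{jk\rangle},\qquad
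\Delta J_{ij}=\tfrac12\varepsilon_{ab\langle i}\left(Z_a\dot I_{j\rangle b}-2V_aI_{j\rangle b}\right).
\end{equation}
Three time derivatives of the first give the combination $Z\partial_t+3V$. In two time derivatives of the second, the $V$ terms cancel. These are the values $\kappa=3$ and $\kappa=0$, the only ones that contribute through 3PN order.

\section{Extending to aligned spins}
\label{app:spin}

Equation~\eqref{eq:rec} holds for any planar binary, so only $Z$ and the input modes change. For black holes with aligned dimensionless spins $\chi_1$ and $\chi_2$, define
\begin{equation}
\Sigma=m_2\chi_2-m_1\chi_1,\qquad a_0=m_1\chi_1+m_2\chi_2,\qquad
\chi_{\rm so}=4(m_1^2\chi_1+m_2^2\chi_2)+3\eta(\chi_1+\chi_2).
\end{equation}
Through relative 1PN order, spin enters $Z$ in two places.

The first is the spin-orbit momentum flux~\cite{Kidder}, which is $-\frac{16i}{15}\eta^2\Sigma\gamma^5e^{i\varphi}(\rho+i\tau)^2$. Since $S+iU=i(1+e_\varphi e^{-iv})$, its slow part is
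\begin{equation}
\tfrac{2i}{15}\eta^2\Sigma\,n\,y^{9/2}e\,(28+39e^2+3e^4).
\end{equation}
The second is the periastron advance, which gains $-\chi_{\rm so}y^{3/2}+\frac32a_0^2y^2$~\cite{Tessmer,HK}. All other spin effects on $Z$ are of relative 1.5PN order or higher. Equation~\eqref{eq:Zgen} therefore gives
\begin{equation}
\zeta=\frac{\eta^2e\,y^{1/2}}{270(1-e^2)^{3/2}}\;
\frac{\delta(\mathcal P_0+y\mathcal P_1)-4\Sigma y^{1/2}(28+39e^2+3e^4)}
{\left(1-\frac13\chi_{\rm so}y^{1/2}+\frac12a_0^2y\right)^2},
\end{equation}
to be expanded through relative order $y$. Equal-mass binaries with unequal spins thus acquire recoil terms from 2.5PN order. The memory terms \eqref{eq:mem} are unchanged at 3PN order.

\end{document}
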